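\documentclass[12pt]{amsart}
\usepackage{a4wide,amsfonts,amssymb,amsmath}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rema}[thm]{Remark}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\qt}{\widetilde{q}\,{}}
\newcommand{\tf}[1]{\lbrack #1;\tau\rbrack_\infty}
\title{Hyperbolic beta integrals and Liouville's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
We give a short proof of Stokman's hyperbolic Nassrallah-Rahman integral. The quotient of its two sides is periodic in one parameter and bounded on a period strip, so it is constant by Liouville's theorem. The constant comes from a single simple pole of a cotangent. The deformation parameter stays fixed throughout, and the cases $|q|<1$ and $|q|=1$ are treated at once. The hyperbolic Askey-Wilson and Ramanujan integrals follow by dominated convergence.
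\end{abstract}
\maketitle

\section{Introduction}
\noindent
Euler's gamma function is the only analytic function on $\Re(z)>0$ which satisfies $\Gamma(z+1)=z\Gamma(z)$, is bounded for $1\leq\Re(z)\leq 2$, and equals one at $z=1$. This theorem of Wielandt is a consequence of Liouville's theorem. It gives a quick evaluation of the beta integral
\[
\int_0^1x^{a-1}(1-x)^{b-1}\,dx=\frac{\Gamma(a)\Gamma(b)}{\Gamma(a+b)},
\]
see \cite{Re}: one checks a difference equation in $a$, a bound on a strip, and one special value. We show that the same three checks evaluate the hyperbolic beta integrals.

The trigonometric analogues of the beta integral include the Askey-Wilson integral \cite{AW} and its five parameter extension, the Nassrallah-Rahman integral \cite{NR}, \cite{Rah}. The elliptic analogue is due to Spiridonov \cite{Sp1}. The hyperbolic analogues, which are built from Ruijsenaars' hyperbolic gamma function \cite{R1} and remain meaningful for $|q|=1$, were evaluated by Stokman \cite{St}. To state his results, fix $\tau\in\C$ with $\Re(\tau)<0$ and write $q^u=e^{2\pi i\tau u}$ and $\qt^u=e^{-2\pi iu/\tau}$. For $\Im(\tau)>0$ the $\tau$-shifted factorial is
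\begin{equation}\label{product}
\tf{z}=\prod_{k=0}^\infty\frac{1-\qt^ke^{-2\pi iz}}{1-q^{z+k}}.
\end{equation}
It continues to all $\tau$ in the left half plane, see \S 6. Put
\[
C_\tau=-\frac{q^{-\frac1{24}}\qt^{\frac1{24}}}{\sqrt{-i\tau}}.
\]
The main result of \cite{St} is the hyperbolic Nassrallah-Rahman integral
\begin{equation}\label{NR}
\int_{-i\infty}^{i\infty}\frac{\tf{1\pm2z}\,\tf{a-4\pm z}}{\prod_{j=1}^5\tf{\tau_j\pm z}}\,dz
=2C_\tau\,\frac{\prod_{j=1}^5\tf{a-\tau_j-3}}{\prod_{1\leq k<m\leq5}\tf{\tau_k+\tau_m-1}},
\end{equation}
where $a=\tau_1+\cdots+\tau_5$, $\Re(\tau_j)<1$ and $\Re(a-\tau^{-1})>4$. It has two simpler companions. The first is the hyperbolic Askey-Wilson integral, found independently by Ruijsenaars \cite{R3},
\begin{equation}\label{AWint}
\int_{-i\infty}^{i\infty}\frac{\tf{1\pm2z}}{\prod_{j=1}^4\tf{\tau_j\pm z}}\,dz
=2C_\tau\,\frac{\tf{\tau_1+\tau_2+\tau_3+\tau_4-3}}{\prod_{1\leq k<m\leq4}\tf{\tau_k+\tau_m-1}},
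\end{equation}
where $\Re(\tau_j)<1$ and $\Re\bigl((\tau_1+\tau_2+\tau_3+\tau_4-3)\tau\bigr)<1$. The second is the hyperbolic Ramanujan integral
\begin{equation}\label{Ram}
\int_{-i\infty}^{i\infty}\frac{\tf{\frac12+\frac1{2\tau}\pm z}}{\tf{\frac12+\frac1{2\tau}+\alpha+z}\,\tf{\frac12+\frac1{2\tau}+\beta-z}}\,dz
=C_\tau\,\frac{\tf{\frac1\tau+\alpha}\,\tf{\frac1\tau+\beta}}{\tf{\frac1\tau+\alpha+\beta}},
\end{equation}
where $\tau\alpha$, $\tau\beta$, $\alpha-\frac12+\frac1{2\tau}$ and $\beta-\frac12+\frac1{2\tau}$ have negative real parts.

Several proofs of \eqref{NR} are known. Stokman derives it from the trigonometric Nassrallah-Rahman integral, a transformation of a bilateral ${}_8\psi_8$ series and a nonterminating summation formula of Bailey. Rains \cite{Ra} obtains it as a rigorous limit of the elliptic beta integral. Direct proofs are given by van Diejen and Spiridonov \cite{vDS} and by Spiridonov \cite{Sp2}. The last one, modelled on the method of Wilf and Zeilberger \cite{WZ}, is the simplest we know of. It is worked out for hyperbolic integrals in \cite[\S 3]{SS}, and it is still the method in use, see \cite[\S 4.2]{CGS}. It has four steps:
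\begin{enumerate}
\item An explicit certificate shows that the quotient of the two sides is invariant under parameter shifts by each of the two periods of the gamma function.
\item For incommensurate real periods these shifts generate a dense group, so the quotient is constant.
\item The constant is found by moving the contour across poles and passing to a limit in which two pairs of poles pinch it.
\item The restrictions on the periods are removed by continuation.
\end{enumerate}

The proof in \S 3 shifts by one period only, and its difference equation comes from interpolating a polynomial of degree one. The density argument is replaced by a bound which amounts to the triangle inequality. The constant is computed at an interior point of the parameter domain, by the same lemma (\S 2) that gives the difference equation. Thus there is no second difference equation, no condition of incommensurability, no pinching, and no limit or continuation in $\tau$. The bound also yields \eqref{AWint} with almost no further work (\S 4), and \eqref{Ram} follows from \eqref{AWint} (\S 5). The only results we quote are the standard properties of the hyperbolic gamma function listed in \S 6.

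\begin{rema}
The difference equation of Lemma \ref{contiguous} is known, see \cite{Sp2}, \cite{SS}. Deriving such equations by shifting the contour and symmetrizing is also an established technique \cite{As}, \cite{RS}, \cite[\S 6]{vDS}. Our derivation is the one-variable hyperbolic form of the one by Ito and Noumi \cite{IN}, who follow Aomoto. They too shift by a single base. In their elliptic setting no bound is needed, since the parameters run over compact tori, and the constant is found by pinching. Degenerating a beta integral by sending parameters to infinity, as we do in \S 4 and \S 5, is a familiar procedure, see \cite{St}, \cite{BRS} and, for trigonometric integrals, \cite{IF}. What we have not found in the literature is the use of Wielandt's argument for \eqref{NR} (Proposition \ref{Liouville}) and the normalization in Lemma \ref{special}.
\end{rema}

\vspace{.2cm}
{\bf Notations:} A double sign denotes a product, $f(a\pm z)=f(a+z)f(a-z)$. Square roots are principal. We write
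\[
\omega=-1/\tau,\qquad Q=1+\omega,\qquad s(u)=2\sin(\pi u/\omega),\qquad \kappa(u)=\pi\Re(u/\omega).
\]
Thus $\Re(\omega)>0$, and $\kappa$ is real linear with $\kappa(1)>0$ and $\kappa(\omega)=\pi$. For $h\in\C^n$ we put $\sigma(h)=h_1+\cdots+h_n$, and $e_1,\ldots,e_n$ is the standard basis. Finally, $\gamma(u)$ is the hyperbolic gamma function with periods $1$ and $\omega$ (see \S 6). It is regular for $\Re(u)>0$, has no zeros for $\Re(u)<\Re(Q)$, and satisfies
\begin{equation}\label{basic}
\gamma(u+1)=s(u)\gamma(u),\qquad \gamma(u)\gamma(Q-u)=1,\qquad \gamma(u)\gamma(1-u)=\frac1{2\sin(\pi u)}.
\end{equation}

\section{Shifting and symmetrization of integrals}

We begin with the one estimate that we need. By \eqref{basic} and \eqref{asymptotic}, the function $\gamma(a\pm z)=\gamma(a+z)/\gamma(Q-a+z)$ satisfies
\begin{equation}\label{pair}
\gamma(a\pm z)=e^{\pi i(Q-2a)z/\omega}\bigl(1+o(1)\bigr),\qquad \Im(z)\to+\infty,
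\end{equation}
uniformly for $a$ and $\Re(z)$ in compact sets. It is even in $z$, and it is regular for $|\Re(z)|<\Re(a)$. Hence
\begin{equation}\label{bound}
|\gamma(a\pm z)|\leq Ce^{-\kappa(Q-2a)|\Im(z)|}\qquad\text{for }|\Re(z)|\leq\rho<\Re(a),
\end{equation}
where $C$ is independent of $z$ and can be chosen locally uniformly in $a$.

For $h\in\C^n$ with $\Re(h_j)>0$ define
\[
\Delta(z;h)=\frac{\prod_{j=1}^n\gamma(h_j\pm z)}{\gamma(\pm2z)},\qquad
I(h)=\int_{-i\infty}^{i\infty}\Delta(z;h)\,dz,\qquad
P(h)=\prod_{1\leq j<k\leq n}\gamma(h_j+h_k).
\]
By \eqref{basic},
\begin{equation}\label{double}
\frac1{\gamma(\pm2z)}=-2\sin(2\pi z)\,s(2z).
\end{equation}
So $\Delta(z;h)$ is even in $z$ and regular on $i\R$, and \eqref{pair} gives
\begin{equation}\label{weight}
\Delta(z;h)=e^{\pi i((n-2)Q-2\sigma(h))z/\omega}\bigl(1+o(1)\bigr),\qquad z\to i\infty,
\end{equation}
locally uniformly in $h$. Therefore $I(h)$ converges absolutely, and is analytic, on the convex domain
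\[
\Omega_n=\{h\in\C^n\mid \Re(h_j)>0\text{ for all }j,\ \ \kappa((n-2)Q-2\sigma(h))>0\}.
\]

Now suppose that $\Re(h_j)>0$ and $\sigma(h)=\omega$, and put
\[
A(z)=\frac{\prod_{j=1}^ns(h_j+z)}{s(2z)},\qquad
F(u)=2\sin(2\pi u)\prod_{j=1}^n\gamma\bigl(\tfrac12+h_j\pm u\bigr).
\]
The function $F$ is odd. By \eqref{bound} it is regular on the strip $|\Re(u)|\leq\frac12$, where
\begin{equation}\label{Fbound}
F(u)=\mathcal O\bigl(e^{(4-n)\pi|\Im(u)|}\bigr),
\end{equation}
because $\sum_j\kappa(Q-1-2h_j)=(n-2)\pi$.

\begin{lem}\label{shift}
Let $w$ be an even, one-periodic meromorphic function. Suppose that on the strip $|\Re(u)|\leq\frac12$ the product $wF$ decays exponentially and has no pole except possibly $u=0$. Then
\[
\int_{-i\infty}^{i\infty}w\bigl(z+\tfrac12\bigr)\Delta(z;h)\bigl(A(z)+A(-z)\bigr)\,dz=2\pi i\,\underset{u=0}{\operatorname{Res}}\;w(u)F(u).
\]
\end{lem}
\begin{proof}
By \eqref{basic} and \eqref{double},
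\[
\Delta(z;h)A(z)=-2\sin(2\pi z)\prod_{j=1}^n\gamma(h_j+1+z)\gamma(h_j-z)=F\bigl(z+\tfrac12\bigr).
\]
Replacing $z$ by $-z$ gives $\Delta(z;h)A(-z)=-F(z-\frac12)$. Since $w(z+\frac12)=w(z-\frac12)$, the integral is that of $wF$ over the positively oriented boundary of the strip.
\end{proof}

\section{The hyperbolic Nassrallah-Rahman integral}

Consider the convex set
\[
D=\{g\in\C^6\mid \Re(g_j)>0\text{ for all }j,\ \ \sigma(g)=Q\}.
\]
It is open in the hyperplane $\sigma(g)=Q$, and it lies in $\Omega_6$ because $\kappa(Q)>0$. On $D$ we have $0<\Re(g_j+g_k)<\Re(Q)$ for $j\neq k$, so $P$ has neither zeros nor poles there. Hence
\[
R(g)=I(g)/P(g)
\]
is a symmetric analytic function on $D$. We show that $R=2i\sqrt\omega$, which is \eqref{NR} in another notation.

\subsection{A difference equation}

\begin{lem}\label{contiguous}
Let $h\in\C^6$ with $\Re(h_j)>0$ and $\sigma(h)=\omega$. Then $R(h+e_1)=R(h+e_2)$.
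\end{lem}
\begin{proof}
Put $\theta=2\pi z/\omega$, so that $s(2z)=2\sin\theta$. The product $\prod_js(h_j+z)$ is a trigonometric polynomial of degree three in $\theta$. Since $\sigma(h)=\omega$, its top terms are $e^{3i\theta}+e^{-3i\theta}$. Its odd part is therefore a combination of $\sin\theta$ and $\sin2\theta$, and
\[
A(z)+A(-z)=\frac{\prod_js(h_j+z)-\prod_js(h_j-z)}{2\sin\theta}
\]
is a polynomial of degree at most one in $\cos\theta$. So is $s(h_k\pm z)=2\cos\theta-2\cos(2\pi h_k/\omega)$. With $p_k=\prod_{j=3}^6s(h_k+h_j)$ for $k=1,2$, it follows that
\begin{equation}\label{interpolation}
s(h_2-h_1)\bigl(A(z)+A(-z)\bigr)=p_1\,s(h_2\pm z)-p_2\,s(h_1\pm z).
\end{equation}
Indeed, at $z=h_k$ both sides equal $s(h_2-h_1)s(h_1+h_2)p_k$. This proves \eqref{interpolation} for generic $h$, and hence for all $h$.

Multiply \eqref{interpolation} by $\Delta(z;h)$ and integrate over $i\R$. The left side gives zero, by \eqref{Fbound} and Lemma \ref{shift} with $w=1$. Since $s(h_k\pm z)\Delta(z;h)=\Delta(z;h+e_k)$, we obtain
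\[
p_1I(h+e_2)=p_2I(h+e_1).
\]
On the other hand $P(h+e_k)=p_k\,s(h_1+h_2)P(h)$ for $k=1,2$, and this is nonzero because $h+e_k\in D$. The lemma follows.
\end{proof}

\subsection{Liouville's theorem}

Let $U$ be the open set of $b\in\C^4$ satisfying
\[
\Re(b_j)>0,\qquad \Re(\sigma(b))<\Re(\omega),\qquad 0<\kappa(\sigma(b))<\kappa(Q).
\]
It contains $(\epsilon,\epsilon,\epsilon,\epsilon)$ for small $\epsilon>0$, and $U\subset\Omega_4$. Fix $b\in U$ and define $c$ by $2c=Q-\sigma(b)$. Then $\Re(c)>\frac12$, and
\[
r(x)=R(c+x,c-x,b_1,b_2,b_3,b_4)
\]
is analytic on the strip $|\Re(x)|<\Re(c)$.

\begin{prop}\label{Liouville}
The function $r$ is constant.
\end{prop}
\begin{proof}
Lemma \ref{contiguous} with $h=(c-\frac12+x,c-\frac12-x,b_1,\ldots,b_4)$ gives $r(x+\frac12)=r(x-\frac12)$ for $|\Re(x)|<\Re(c)-\frac12$. So $r$ extends to an entire one-periodic function, and it suffices to bound it for $|\Re(x)|\leq\frac12$. Collecting the factors that depend on $x$, we have
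\begin{equation}\label{kernel}
r(x)=\frac{1}{\gamma(2c)P(b)}\int_{-i\infty}^{i\infty}K(x,z)\Delta(z;b)\,dz,\qquad
K(x,z)=\frac{\gamma(c\pm(x+z))\,\gamma(c\pm(x-z))}{\prod_{j=1}^4\gamma(c+b_j\pm x)}.
\end{equation}
Note that
\begin{equation}\label{balance}
Q-2c=\sigma(b),\qquad \sum_{j=1}^4(Q-2c-2b_j)=2\sigma(b).
\end{equation}
Apply \eqref{bound} with $\rho=\frac12$ to the numerator of $K$ and to $1/\gamma(c+b_j\pm x)=\gamma(Q-c-b_j\pm x)$. This is allowed because $\Re(Q-c-b_j)>\Re(c)>\frac12$. For $z\in i\R$ and $|\Re(x)|\leq\frac12$ we get
\begin{equation}\label{Kbound}
|K(x,z)|\leq C\exp\Bigl(-\kappa(\sigma(b))\bigl(|\Im(x+z)|+|\Im(x-z)|-2|\Im(x)|\bigr)\Bigr)\leq C
\end{equation}
by the triangle inequality. Since $\Delta(z;b)$ is absolutely integrable, $r$ is bounded.
\end{proof}

\begin{cor}\label{constant}
The function $R$ is constant on $D$.
\end{cor}
\begin{proof}
The derivative of $R$ in the direction $e_1-e_2$ vanishes on the nonempty open subset of $D$ where $(g_3,\ldots,g_6)\in U$, hence on all of $D$. By symmetry the same holds for every direction $e_j-e_k$, and these span the tangent space of $D$.
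\end{proof}

\subsection{A special value}

\begin{lem}\label{special}
At $g=(\frac12,\frac12,\frac\omega4,\frac\omega4,\frac\omega4,\frac\omega4)\in D$ we have $R(g)=2i\sqrt\omega$.
\end{lem}
\begin{proof}
Take $h=(\frac\omega4,\frac\omega4,\frac\omega4,\frac\omega4)$ and $w(u)=(2\sin\pi u)^{-2}$ in Lemma \ref{shift}. By \eqref{basic} we have $w(z+\frac12)=\gamma(\frac12\pm z)^2$, so $w(z+\frac12)\Delta(z;h)=\Delta(z;g)$. With $\theta=2\pi z/\omega$ we have $A(z)=(2+2\sin\theta)^2/(2\sin\theta)$, so $A(z)+A(-z)=8$. Finally,
\[
w(u)F(u)=\cot(\pi u)\,\gamma\bigl(\tfrac12+\tfrac\omega4\pm u\bigr)^4
\]
has only the pole $u=0$ in $|\Re(u)|\leq\frac12$, and it decays exponentially there by \eqref{Fbound}. Therefore
\[
8I(g)=2i\,\gamma\bigl(\tfrac12+\tfrac\omega4\bigr)^8.
\]
By \eqref{values},
\[
P(g)=\gamma(1)\,\gamma\bigl(\tfrac\omega2\bigr)^6\gamma\bigl(\tfrac12+\tfrac\omega4\bigr)^8=\frac{1}{8\sqrt\omega}\,\gamma\bigl(\tfrac12+\tfrac\omega4\bigr)^8.\qedhere
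\]
\end{proof}

\subsection{The hyperbolic Nassrallah-Rahman integral}

Corollary \ref{constant} and Lemma \ref{special} give
\begin{equation}\label{NRsym}
\int_{-i\infty}^{i\infty}\frac{\prod_{j=1}^6\gamma(g_j\pm z)}{\gamma(\pm2z)}\,dz=2i\sqrt\omega\prod_{1\leq j<k\leq6}\gamma(g_j+g_k),\qquad g\in D.
\end{equation}
It remains to change notation. By \eqref{dictionary} we have $\tf{1-u}=E(u)/\gamma(u)$, where $E$ is the Gaussian \eqref{E}.

\begin{thm}[Hyperbolic Nassrallah-Rahman integral]
Let $\Re(\tau)<0$. Formula \eqref{NR} holds for all $\tau_1,\ldots,\tau_5\in\C$ with $\Re(\tau_j)<1$ and $\Re(a-\tau^{-1})>4$, where $a=\tau_1+\cdots+\tau_5$.
\end{thm}
\begin{proof}
Put $g_j=1-\tau_j$ for $j\leq5$, $S=g_1+\cdots+g_5=5-a$ and $g_6=Q-S=a-\tau^{-1}-4$. The hypotheses say exactly that $g\in D$. Using \eqref{dictionary}, $\gamma(u)\gamma(Q-u)=1$ and $E(u\pm z)=E(u)^2q^{z^2/2}$, the integrand of \eqref{NR} and the quotient on its right side become
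\[
\frac{E(0)^2E(S)^2}{\prod_jE(g_j)^2}\,\Delta(z;g)\qquad\text{and}\qquad\frac{\prod_jE(S-g_j)}{\prod_{k<m}E(g_k+g_m)}\,P(g),
\]
where the indices run from $1$ to $5$. Since $C_\tau=i\sqrt\omega/E(0)$ by \eqref{Ctau}, formula \eqref{NR} follows from \eqref{NRsym} and the identity
\[
3f(0)+2f(S)+\sum_{k<m}f(g_k+g_m)=\sum_j\bigl(2f(g_j)+f(S-g_j)\bigr)
\]
for the quadratic polynomial $f=\log E$. This identity holds for every quadratic polynomial: for $f(u)=1,u,u^2$ both sides equal $15$, $6S$ and $3S^2+3\sum_jg_j^2$ respectively.
\end{proof}

\section{The hyperbolic Askey-Wilson integral}

Let $b\in U$ and let $x\to i\infty$ in \eqref{kernel}. By \eqref{pair} and \eqref{balance}, $K(x,z)\to1$ for each fixed $z$. The bound \eqref{Kbound} allows us to take the limit under the integral sign. Since $r=2i\sqrt\omega$ and $\gamma(2c)=1/\gamma(\sigma(b))$, we find
\begin{equation}\label{AWsym}
I(b)=2i\sqrt\omega\,\frac{P(b)}{\gamma(\sigma(b))}.
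\end{equation}
The left side is analytic on the convex domain $\Omega_4\supset U$. So is the right side, because $1/\gamma(\sigma(b))=\gamma(Q-\sigma(b))$ and $\kappa\leq0$ at all poles of $\gamma$. Hence \eqref{AWsym} holds on $\Omega_4$.

\begin{thm}[Hyperbolic Askey-Wilson integral]
Let $\Re(\tau)<0$. Formula \eqref{AWint} holds for all $\tau_1,\ldots,\tau_4\in\C$ with $\Re(\tau_j)<1$ and $\Re\bigl((\tau_1+\tau_2+\tau_3+\tau_4-3)\tau\bigr)<1$.
\end{thm}
\begin{proof}
With $b_j=1-\tau_j$ the hypotheses say that $b\in\Omega_4$. The integrand of \eqref{AWint} and the quotient on its right side are
\[
\frac{E(0)^2}{\prod_jE(b_j)^2}\,\Delta(z;b)\qquad\text{and}\qquad\frac{E(\sigma(b))}{\prod_{k<m}E(b_k+b_m)}\,\frac{P(b)}{\gamma(\sigma(b))}.
\]
Now use \eqref{AWsym}, \eqref{Ctau} and the identity $3f(0)+\sum_{k<m}f(b_k+b_m)=f(\sigma(b))+2\sum_jf(b_j)$ for $f=\log E$, which is again checked on $f(u)=1,u,u^2$.
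\end{proof}

\section{The hyperbolic Ramanujan integral}

\begin{prop}
Let $\kappa(\alpha),\kappa(\beta)>0$, and suppose that $c=\frac12(Q-\alpha-\beta)$ has positive real part. Then
\begin{equation}\label{Ramsym}
\int_{-i\infty}^{i\infty}\gamma(c\pm y)\,e^{\pi i(\alpha-\beta)y/\omega}\,dy=i\sqrt\omega\,\frac{\gamma(\alpha)\gamma(\beta)}{\gamma(\alpha+\beta)}.
\end{equation}
\end{prop}
\begin{proof}
By \eqref{bound} the integrand is $\mathcal O(e^{-2\kappa(\alpha)|y|})$ as $y\to i\infty$ and $\mathcal O(e^{-2\kappa(\beta)|y|})$ as $y\to-i\infty$. Thus both sides are analytic on the given convex domain. This domain contains points with $\Re(\beta)>0$, so we may assume that $\Re(\beta)>0$. Then $b=(c+x,c-x,\frac\beta2,\frac\beta2)$ lies in $\Omega_4$ for $x\in i\R_{>0}$.

Write $I(b)$ as twice the integral over $i\R_{\geq0}$ and substitute $z=x+y$. Then \eqref{AWsym} becomes
\[
\int_{-x}^{i\infty}\gamma(c\pm y)\,\gamma(c\pm(2x+y))\,\Delta\bigl(x+y;\tfrac\beta2,\tfrac\beta2\bigr)\,dy
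=i\sqrt\omega\,\frac{\gamma(\alpha)\gamma(\beta)}{\gamma(\alpha+\beta)}\,\gamma\bigl(c+\tfrac\beta2\pm x\bigr)^2.
\]
On the path of integration $2x+y$ and $x+y$ lie in $i\R_{\geq0}$. By \eqref{pair} and \eqref{weight}, the product of the last two factors of the integrand is therefore $e^{\pi i(2\alpha x+(\alpha-\beta)y)/\omega}$ times a function which is bounded uniformly in $x$ and $y$, and which tends to one as $x\to i\infty$ for fixed $y$. Also $\gamma(c+\frac\beta2\pm x)^2=e^{2\pi i\alpha x/\omega}(1+o(1))$. Divide by $e^{2\pi i\alpha x/\omega}$ and let $x\to i\infty$, using dominated convergence.
\end{proof}

\begin{thm}[Hyperbolic Ramanujan integral]
Let $\Re(\tau)<0$. Formula \eqref{Ram} holds whenever $\tau\alpha$, $\tau\beta$, $\alpha-\frac12+\frac1{2\tau}$ and $\beta-\frac12+\frac1{2\tau}$ have negative real parts.
\end{thm}
\begin{proof}
The hypotheses say that $\kappa(\alpha),\kappa(\beta)>0$ and $\frac12|\Re(\alpha-\beta)|<\Re(c)$. By \eqref{bound} we may thus move the contour in \eqref{Ramsym} to the line $y=z+\frac12(\alpha-\beta)$, $z\in i\R$. By \eqref{dictionary}, the integrand of \eqref{Ram} and the quotient on its right side are
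\[
e^{\pi i\alpha\beta/\omega}\,\gamma(c\pm y)\,e^{\pi i(\alpha-\beta)y/\omega}\qquad\text{and}\qquad E(0)\,e^{\pi i\alpha\beta/\omega}\,\frac{\gamma(\alpha)\gamma(\beta)}{\gamma(\alpha+\beta)}.
\]
Now use \eqref{Ctau}.
\end{proof}

\section{Appendix: The hyperbolic gamma function}

For $\Re(\omega)>0$ and $0<\Re(u)<\Re(Q)$ put
\begin{equation}\label{definition}
\gamma(u)=\exp\left(-\int_0^\infty\left(\frac{\sinh((2u-Q)y)}{2\sinh(y)\sinh(\omega y)}-\frac{2u-Q}{2\omega y}\right)\frac{dy}y\right).
\end{equation}
This is Ruijsenaars' function $G(1,\omega;i(u-Q/2))$. We also put
\begin{equation}\label{E}
E(u)=q^{-\frac1{48}}\qt^{\frac1{48}}\,q^{(u-Q/2)^2/4}
=\exp\left(\frac{\pi i}{24}\Bigl(\omega+\frac1\omega\Bigr)-\frac{\pi i}{2\omega}\Bigl(u-\frac Q2\Bigr)^2\right).
\end{equation}
We quote the following four facts from \cite{R1} and \cite[Appendix A]{R2}.

\begin{enumerate}
\item[(i)] The function $\gamma$ extends meromorphically to $u\in\C$, $\Re(\omega)>0$. Its poles are the points of $-\Z_{\geq0}-\omega\Z_{\geq0}$, and its zeros are the points of $Q+\Z_{\geq0}+\omega\Z_{\geq0}$.
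\item[(ii)] It satisfies $\gamma(u+1)=s(u)\gamma(u)$, $\gamma(u+\omega)=2\sin(\pi u)\gamma(u)$ and $\gamma(u)\gamma(Q-u)=1$.
\item[(iii)] Uniformly for $\Re(u)$ in compact sets,
\begin{equation}\label{asymptotic}
\gamma(u)/E(u)\to1\qquad\text{as }\Im(u)\to+\infty
\end{equation}
(\cite[Thm.~A.1]{R2}, see also \cite[Cor.~2.3]{Ra}).
\item[(iv)] For $\Im(\tau)>0$ the product \eqref{product} satisfies Shintani's \cite{Sh} formula
\begin{equation}\label{dictionary}
\tf{1-u}=E(u)/\gamma(u).
\end{equation}
For the other $\tau$ with $\Re(\tau)<0$, in particular for $\tau<0$, this formula gives the continuation of the left side.
\end{enumerate}

The last equation in \eqref{basic} follows from (ii), since $\gamma(1-u)=1/\gamma(u+\omega)$. We also used the special values
\begin{equation}\label{values}
\gamma(\omega/2)^2=\frac12,\qquad\gamma(1)=\frac1{\sqrt\omega}.
\end{equation}
The first follows from $1=\gamma(\frac\omega2)\gamma(\frac\omega2+1)=2\gamma(\frac\omega2)^2$. For the second, let $u\to0$ in $\gamma(1\pm u)=s(u)/(2\sin\pi u)$ to get $\gamma(1)^2=1/\omega$. The sign is fixed by \eqref{definition}, which shows that $\gamma(1)$ is analytic in $\omega$ and positive for $\omega>0$.

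Finally, $\tau Q^2=\tau-2+\tau^{-1}$ gives $E(0)=e^{-\pi i/4}q^{\frac1{24}}\qt^{-\frac1{24}}$. Since $\sqrt{-i\tau}=e^{\pi i/4}/\sqrt\omega$, we conclude that
\begin{equation}\label{Ctau}
C_\tau=\frac{i\sqrt\omega}{E(0)}.
\end{equation}

\end{document}
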